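\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand\bE{\mathbb{E}}
\newcommand\bJ{\mathbb{J}}
\newcommand\bM{\mathbb{M}}
\newcommand\bN{\mathbb{N}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cW{\mathcal{W}}
\newcommand\br{{\boldsymbol{r}}}
\newcommand\bb{{\boldsymbol{b}}}
\newcommand\bg{{\boldsymbol{\gamma}}}
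\newcommand\dd{\,\mathrm{d}}
\newcommand\ee{\mathrm{e}}
\newcommand\op{\mathrm{op}}

\begin{document}
\title[Sharp conditions for an IVP in a weighted $L_p$-space]
{Sharp conditions on the symbol and the temporal measure for initial value
problems in weighted $L_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study maximal regularity for $\partial_tu=\psi(t,-i\nabla)u$ in
$L_q(\nu;L_p(w))$, where $\psi$ is elliptic and measurable in time, $w$ is an
$A_p$ weight, and $\nu$ is a Borel measure. For each individual weight we
determine the smoothness that is required of $\psi$. The answer is an explicit
necessary and sufficient condition, and it includes the critical order when
smoothness is measured in $B^s_{\infty,1}$. For every $\nu$ we also determine
which weighted Besov spaces of initial data are admissible, and when the estimate
is two-sided. The method gives the critical order in the Mikhlin multiplier
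theorem on $L_p(w)$ for every $w\in A_p$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{eq}
\begin{cases}
\partial_tu(t,x)=\psi(t,D)u(t,x),&(t,x)\in(0,\infty)\times\bR^d,\\
u(0,x)=u_0(x),&x\in\bR^d,
\end{cases}
\end{equation}
where $D=-i\nabla$ and $\psi(t,D)$ is the Fourier multiplier with a Borel symbol
$\psi(t,\xi)$. An order $\gamma>0$ is fixed throughout. Choi, Kim, and Lee
\cite{CKL} studied \eqref{eq} under two conditions.
\begin{itemize}
\item \textbf{Ellipticity}: for some $\kappa\in(0,1]$,
\begin{equation}\label{ell}
\Re[-\psi(t,\xi)]\ge\kappa|\xi|^\gamma .
\end{equation}
\item \textbf{An $n$-times regular upper bound}, where $n\in\bN$: for some $M$,
\begin{equation}\label{reg}
|\partial_\xi^\alpha\psi(t,\xi)|\le M|\xi|^{\gamma-|\alpha|},
\qquad \xi\ne0,\quad|\alpha|\le n .
\end{equation}
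\end{itemize}
The spatial weight $w$ belongs to $A_p=A_p(\bR^d)$, $1<p<\infty$. This means that
\[
[w]_{A_p}:=\sup_Q\langle w\rangle_Q\langle w^{1-p'}\rangle_Q^{p-1}<\infty ,
\]
where $\langle\cdot\rangle_Q$ is the average over a cube $Q$.

We first recall what is known. The main theorem of \cite{CKL} (Theorem 2.5 there)
bounds $u$ in $L_q(\nu;H_p^\br(w))$, $0<q<\infty$, by a weighted Besov norm of
$u_0$, and it contains a homogeneous version of this bound. It assumes
\eqref{reg} with
\begin{equation}\label{old}
n=\lfloor d/R\rfloor+2,\qquad R:=\sup\{p_0\in(1,2]:w\in A_{p/p_0}\}.
\end{equation}
It also assumes that, up to a dilation, $\nu=t^a\mu$ with $a>0$ and with a bound
on the Laplace transform of $\mu$. The problem with a forcing term is treated in
\cite{CK} under a smoothness assumption of the same kind. If $\nu$ has an $A_q$
density, the trace theorem of Choi, Lee, Seo, and Woo \cite{CLSW} shows that the
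data space is optimal. Recent work has gone in other directions, namely singular
symbols in $L_2$ \cite{CK26} and degenerate second-order equations \cite{KK26}.

The choice of $n$ is a question about weighted Fourier multipliers. Without a
weight, the classical threshold is $d|1/p-1/2|$ \cite{CT}. For power weights,
sharp results go back to Kurtz and Wheeden \cite{KW} and, on the line, to
Muckenhoupt, Wheeden, and Young \cite{MWY}. For general weights there are
sufficient conditions in terms of Muckenhoupt and reverse H\"older classes
\cite{KW,BRS}. The closest recent work is that of Bai, Guo, and Xu \cite{BGX} on
multipliers of (matrix-)weighted Besov spaces. They impose Herz conditions on the
size of the kernel. For the $L_2$-based condition, which is the one that
\eqref{reg} gives through Plancherel's theorem, their threshold is at least
$d/2$. Their results are sharp over classes of weights with prescribed indices, in
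the sense that an extremal weight is constructed in each class. We know of no
earlier result that gives the threshold for an arbitrary given weight.

Our approach replaces pointwise kernel bounds by Plancherel's theorem on cubes.
The cost of passing from $L_p(w)$ to $L_2$ and back, on a cube divided into
$2^{ld}$ parts, is an explicit number $\Lambda_l$. The main point is that this
cost is attained by a convolution operator, for every weight and every $l$. This
follows from the theorem of de Leeuw, Kahane, and Katznelson \cite{LKK} on Fourier
coefficients of bounded functions. We obtain three results.
\begin{enumerate}
\item \textbf{The exact smoothness.} The estimates hold for all elliptic symbols
with $B^s_{\infty,1}$-smoothness if and only if $\Lambda_l=O(2^{ls})$. This yields
an index $\sigma_p(w)$ such that \eqref{reg} suffices for $n>\sigma_p(w)$ and does
not suffice for $n<\sigma_p(w)$. We always have $\sigma_p(w)<d/R$, so \eqref{old}
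is improved for every weight.
\item \textbf{The exact condition on the measure.} For every Borel measure $\nu$,
the best constant in the estimate is comparable to an explicit Hardy-type
quantity. We also characterize the cases in which the estimate is two-sided.
\item \textbf{Multipliers and forcing terms.} The same index $\sigma_p(w)$ is the
threshold for the Mikhlin theorem on $L_p(w)$ and for maximal regularity with a
forcing term.
\end{enumerate}

Here is the case of power weights.

\begin{thm}\label{power}
Let $T,q\in(0,\infty)$, $p\in(1,\infty)$, $w(x)=|x|^\omega$ with
$-d<\omega<d(p-1)$, and $v\in A_\infty(\bR)$. Put $W(t)=\int_0^tv$ and
\begin{equation}\label{sigpow}
\sigma=\max\Big\{\Big|\frac dp-\frac d2\Big|,\ \frac{|\omega|}p,\
\Big|\frac{d+\omega}p-\frac d2\Big|\Big\}.
\end{equation}
If $\psi$ satisfies \eqref{ell} and \eqref{reg} with $n>\sigma$, then the solution
of \eqref{eq} satisfies
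\[
\int_0^T\|u(t)\|^q_{H_p^\bg(w)}v(t)\dd t\approx
\|S_0u_0\|_{p,w}^q+\sum_{j\ge1}2^{j\gamma q}W(2^{-j\gamma})\|\Delta_ju_0\|_{p,w}^q
\]
whenever the right side is finite, and
\begin{equation}\label{powhom}
\int_0^\infty\big\||D|^\gamma u(t)\big\|^q_{p,w}v(t)\dd t\le
C\sum_{j\in\bZ}2^{j\gamma q}W(2^{-j\gamma})\|\Delta_ju_0\|_{p,w}^q,
\qquad u_0\in\cS .
\end{equation}
If $n<\sigma$, or if $\omega=0$ and $n=\sigma$, then \eqref{powhom} fails for some
$\psi$ satisfying \eqref{ell} and \eqref{reg}.
\end{thm}

Section \ref{sec:main} states the main results, and Section \ref{sec:ex} contains
examples and the proof of Theorem \ref{power}. Section \ref{sec:pf} derives the
main results from a proposition on a single frequency scale, which is proved in
Section \ref{sec:prop}. Appendix \ref{app:mult} combines the scales, and Appendix
\ref{app:facts} lists the standard facts that we use.

\subsection*{Notation}
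\begin{itemize}
\item $\|\cdot\|_{p,w}$ is the norm of $L_p(w)=L_p(\bR^d,w\dd x)$. The norm
$\|m(D)\|_\op$ of a multiplier on $L_p(w)$ is computed on the Schwartz class
$\cS$. If it is finite, $m(D)$ is extended by density.
\item Cubes have sides parallel to the axes, and $w(Q)=\int_Qw$. The family of
dyadic cubes of side $2^{-j}$ is $\cD_j$, and
$\bE_jf=\sum_{P\in\cD_j}\langle f\rangle_P1_P$. The uncentered maximal operator
over cubes is $\bM$.
\item $\varphi\ge0$ is smooth, is supported in $\{1/2\le|\xi|\le2\}$, and
satisfies $\sum_j\varphi(2^{-j}\xi)=1$ for $\xi\ne0$. We put
$\Delta_j=\varphi(2^{-j}D)$ and $S_k=I-\sum_{j>k}\Delta_j$. We fix
$\chi\in C_c^\infty(\{1/4<|\xi|<4\})$ with $0\le\chi\le1$ and $\chi=1$ on
$\{1/2\le|\xi|\le2\}$.
\item $a\wedge b=\min\{a,b\}$, $a\vee b=\max\{a,b\}$, $a_+=a\vee0$, and
$0\cdot\infty=0$.
\end{itemize}

\section{Main result}\label{sec:main}

We begin with a fractional version of \eqref{reg}.

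\begin{defn}\label{def:sym}
Let $s>0$. For a bounded continuous function $g(\xi)$, put $g_0=S_0g$ and
$g_l=\Delta_lg$ for $l\ge1$. For such $g$, and for $m$ continuous on
$\bR^d\setminus\{0\}$, set
\[
\|g\|_{\cB^s}=\sum_{l\ge0}2^{ls}\|g_l\|_{\infty},\qquad
\|m\|_{\cM^s}=\sup_{j\in\bZ}\|\chi\,m(2^j\cdot)\|_{\cB^s}.
\]
Thus $\cB^s=B^s_{\infty,1}(\bR^d)$. We say that $\psi$ has \textbf{smoothness $s$}
if $\||\xi|^{-\gamma}\psi(t,\cdot)\|_{\cM^s}\le M$ for all $t>0$.
\end{defn}

Smoothness $s$ implies $|\psi|\le M|\xi|^\gamma$. By Appendix \ref{app:facts},
\eqref{reg} implies smoothness $s$ for every $s<n$, and smoothness $n$ implies
\eqref{reg}, in each case with a new $M$.

\begin{defn}\label{def:w}
Let $w\in A_p$, $1/\rho_1=(1/p-1/2)_+$, and $1/\rho_2=(1/2-1/p)_+$. For $l\ge0$
put
\[
\Lambda_l=\sup_Q\big\|\big(w(P)^{1/p}\big)_P\big\|_{\ell_{\rho_1}}
\big\|\big(w(P)^{-1/p}\big)_P\big\|_{\ell_{\rho_2}},
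\]
where $Q$ runs over all cubes and $P$ over the $2^{ld}$ congruent subcubes of $Q$.
Define
\[
[w]_{p,s}=\sup_{l\ge0}2^{-ls}\Lambda_l,\qquad
\cW_p^s=\{w\in A_p:[w]_{p,s}<\infty\},\qquad
\sigma_p(w)=\limsup_{l\to\infty}\frac{\log_2\Lambda_l}{l}.
\]
\end{defn}

Each $\Lambda_l$ is finite because $w$ is doubling. Hence $w\in\cW^s_p$ if
$s>\sigma_p(w)$, and $w\notin\cW_p^s$ if $s<\sigma_p(w)$.

\begin{defn}
We treat two settings at once.
\begin{enumerate}[(i)]
\item \textbf{Inhomogeneous}: $\bJ=\{0,1,2,\dots\}$, $\Pi_0=S_0$, $t_0=\infty$,
and $\Pi_j=\Delta_j$, $t_j=2^{-j\gamma}$ for $j\ge1$.
\item \textbf{Homogeneous}: $\bJ=\bZ$, and $\Pi_j=\Delta_j$, $t_j=2^{-j\gamma}$
for all $j$.
\end{enumerate}
As in \cite{CKL}, a sequence $\br:\bJ\to\bR$ has \textbf{a controlled difference}
if $\|\br\|_{\rm d}:=\sup_j|\br(j+1)-\br(j)|<\infty$. An example is
$\bg(j):=j\gamma$. For such sequences put
\[
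\|f\|_{H_p^\br(w)}=\Big\|\Big(\sum_{j\in\bJ}|2^{\br(j)}\Pi_jf|^2\Big)^{1/2}\Big\|_{p,w},
\qquad
\|f\|_{B_{p,q}^\bb(w)}=\big\|\big(2^{\bb(j)}\|\Pi_jf\|_{p,w}\big)_{j\in\bJ}\big\|_{\ell_q}.
\]
\end{defn}

Up to equivalence these are the norms of \cite{CKL}. In the homogeneous setting we
consider only data $u_0\in\cS$, and the solution is then $u(t)=\cT_{t,0}u_0$,
where
\[
\cT_{t,\tau}:=\exp\Big(\int_\tau^t\psi(\tau',D)\dd\tau'\Big).
\]
In the inhomogeneous setting we use the following notion. Under the hypotheses
below, $\psi(t,D)S_k$ is bounded on $L_p(w)$ (Corollary \ref{cor:T}). Hence
$\psi(t,D)$ acts on functions in $L_p(w)$ with compact spectrum, and it acts on
$B^\bb_{p,q}(w)$ block by block.

\begin{defn}[Solution]\label{def:sol}
A map $u:[0,\infty)\to\cS'$ solves \eqref{eq} if, for every $k\ge0$,
$S_ku\in C([0,\infty);L_p(w))$ and
\[
S_ku(t)=S_ku_0+\int_0^t\psi(\tau,D)S_ku(\tau)\dd\tau,\qquad t\ge0 .
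\]
\end{defn}

Let $\nu$ be a nonnegative Borel measure on $(0,\infty)$. A finite time interval
corresponds to a measure carried by $(0,T)$. For $k\in\bJ$ put
\[
I_k=\{t:t_{k+1}<t\le t_k\},\qquad V(k)=\nu(\{t\le t_k\}),\qquad
\lambda_k=2^{\br(k)-\bb(k)},
\]
and define
\begin{equation}\label{H}
\cH=\sup_{k\in\bJ}V(k)^{1/q}\big\|(\lambda_j)_{j\in\bJ,\,j\le k}\big\|_{\ell_\theta},
\qquad\frac1\theta=\Big(\frac1{p\wedge2}-\frac1q\Big)_+ .
\end{equation}
Unless stated otherwise, $N$ and $c$ denote positive constants that depend only on
$d$, $p$, $q$, $s$, $\gamma$, $\kappa$, $M$, $[w]_{A_p}$, $[w]_{p,s}$,
$\|\br\|_{\rm d}$, $\|\bb\|_{\rm d}$, and the fixed cutoff functions. In
particular, they do not depend on $\nu$.

\begin{thm}\label{main}
Let $p\in(1,\infty)$, $q,s\in(0,\infty)$, and $w\in A_p$. Let $\br$ and $\bb$ have
controlled differences, and let $\nu$ be a nonnegative Borel measure on
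$(0,\infty)$.
\begin{enumerate}[(i)]
\item Suppose that $w\in\cW_p^s$, and that $\psi$ satisfies \eqref{ell} and has
smoothness $s$. Then \eqref{eq} has a unique solution for each $u_0$ in the
inhomogeneous space $B_{p,q}^\bb(w)$. In both settings, the least constant
$C\in[0,\infty]$ in
\begin{equation}\label{est}
\Big(\int\Big(\|u(t)\|^q_{H_p^\br(w)}
+\|\psi(t,D)u(t)\|^q_{H_p^{\br-\bg}(w)}\Big)\nu(\mathrm dt)\Big)^{1/q}
\le C\|u_0\|_{B_{p,q}^\bb(w)}
\end{equation}
satisfies $N^{-1}\cH\le C\le N\cH$.
\item Suppose that $w\notin\cW_p^s$. Then there is a real symbol $\psi$ of
smoothness $s$, satisfying \eqref{ell} with $\kappa=1/2$, for which the
homogeneous estimate \eqref{est} fails whenever
$\inf_{k\in\bZ}\nu(I_k)\lambda_k^q>0$.
\end{enumerate}
Both parts remain true if the second term on the left of \eqref{est} is omitted.
\end{thm}

Part (ii) applies, for example, to $\nu=\mathrm dt$ and $\bb=\br-\bg/q$, where
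$\cH<\infty$. So the conclusion of (i) holds for all elliptic symbols of
smoothness $s$ \emph{if and only if} $w\in\cW^s_p$. The remarks after Definitions
\ref{def:sym} and \ref{def:w} now give the following.

\begin{corollary}\label{cor:n}
The conclusion of Theorem \ref{main}(i) holds for all $\psi$ satisfying
\eqref{ell} and \eqref{reg} if $n>\sigma_p(w)$. It fails for some such $\psi$ if
$n<\sigma_p(w)$.
\end{corollary}

The next theorem says when the Besov space is exactly the space of admissible
data.

\begin{thm}\label{two}
Assume the hypotheses of Theorem \ref{main}(i), in the inhomogeneous setting. Then
\begin{equation}\label{equiv}
\int\|u(t)\|^q_{H_p^\br(w)}\nu(\mathrm dt)\approx\|u_0\|^q_{B_{p,q}^\bb(w)},
\qquad u_0\in B_{p,q}^\bb(w),
\end{equation}
holds if and only if both of the following hold:
\begin{enumerate}[(a)]
\item $V(k)\lambda_k^q\approx1$ for $k\ge0$;
\item $p=q=2$, or there is $k_1\in\bN$ such that $V(k+k_1)\le V(k)/2$ for all
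$k\ge0$.
\end{enumerate}
\end{thm}

\begin{rem}
If $\sigma_p(w)$ is not an integer, the least admissible $n$ in \eqref{reg} is
$\lfloor\sigma_p(w)\rfloor+1$. If $n=\sigma_p(w)$, Theorem \ref{main} decides the
question for symbols of smoothness $n$, but condition \eqref{reg} is slightly
weaker. For \eqref{reg} both answers occur (Proposition \ref{crit}), and we do not
have a criterion covering all weights in this case. Note also that part (ii)
concerns the homogeneous estimate, which involves all spatial scales.
\end{rem}

\section{Examples and Applications}\label{sec:ex}

\begin{lem}\label{index}
Let $w\in A_p$, and let $R$ be as in \eqref{old}.
\begin{enumerate}[(i)]
\item $\sigma_{p'}(w^{1-p'})=\sigma_p(w)$.
\item $d|1/p-1/2|\le\sigma_p(w)<d/R$. In particular, $n=\lceil d/R\rceil$ always
suffices.
\item $\sigma_p(|x|^\omega)$ is the number in \eqref{sigpow}.
\end{enumerate}
\end{lem}

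\begin{proof}
(i) We have $w(P)^{1/p}\,w^{1-p'}(P)^{1/p'}\approx|P|$, and replacing $p$ by $p'$
interchanges $\rho_1$ and $\rho_2$.

(ii) H\"older's inequality gives $\Lambda_l\ge2^{ld|1/p-1/2|}$. For the upper
bound, normalize $w(Q)=1$. There is $\delta>0$ such that $w(P)\lesssim2^{-l\delta}$,
and $\sum_Pw(P)=1$. Therefore
\[
\|(w(P)^{1/p})\|_{\ell_{\rho_1}}\le\max_Pw(P)^{1/p-1/\rho_1}
\lesssim2^{-l\delta/(p\vee2)} .
\]
Let $1<p_0<R$ and $\beta=p/p_0$, so that $\beta>1$ and $w\in A_\beta$. By Jensen's
inequality,
\[
\sum_P\langle w\rangle_P^{1-\beta'}\le2^{ld}\langle w^{1-\beta'}\rangle_Q
\lesssim2^{ld}\langle w\rangle_Q^{1-\beta'}.
\]
This says that $\|(w(P)^{-1/p})\|_{\ell_\rho}\lesssim2^{ld/p_0}$, where
$1/\rho=1/p_0-1/p\ge1/\rho_2$. Letting $p_0\uparrow R$, we get
$\sigma_p(w)\le d/R-\delta/(p\vee2)$.

(iii) By scaling, let $|P|=1$. If $\operatorname{dist}(0,Q)\ge2^l$, all the $w(P)$
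are comparable, and the product in Definition \ref{def:w} is comparable to
$2^{ld|1/p-1/2|}$. Otherwise $w(P)\approx(1+|x_P|)^\omega$, where the centers
satisfy $|x_P|\lesssim2^l$. Hence
\[
\|(w(P)^{\pm1/p})\|_{\ell_\rho}\lesssim(1+l)\,2^{l(d/\rho\pm\omega/p)_+}.
\]
If $Q$ is centered at $0$, the reverse bound holds without the factor $1+l$. Thus
$\sigma_p(w)=(d/\rho_1+\omega/p)_++(d/\rho_2-\omega/p)_+$, which equals
\eqref{sigpow}.
\end{proof}

\begin{rem}
In \cite[Theorem 2.5]{CKL} one has $\bb=\br-\boldsymbol\mu/q$ and
\[
\nu(E)=\int1_{E\cap(0,T)}(t/c_1)\,(t/c_1)^a\mu(\mathrm dt),\qquad
\int\ee^{-2^{j\gamma}t}\mu(\mathrm dt)\le N_\mu2^{j\gamma a-\boldsymbol\mu(j)},
\]
with $a>0$ and $0<c_1\le1$. If $j\le k$ and $t_k<\infty$, it follows that
\[
V(k)\lambda_j^q\le2^{-k\gamma a}\mu((0,2^{-j\gamma}])2^{\boldsymbol\mu(j)}
\le\ee N_\mu2^{-(k-j)\gamma a}.
\]
Since $\nu$ is finite, $\cH<\infty$ in both settings. So Theorem \ref{main}
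contains both estimates of that theorem (the homogeneous one being read, as in its
proof, with $\br=\bg$). The solutions in \cite{CKL} are limits of solutions with
data in $C_c^\infty$, so by \eqref{est} they agree with ours.

For a measure that is not of this form, take
$\nu(\mathrm dt)=t^{-1}(\log(\ee/t))^{-1-\beta}\dd t$ on $(0,1)$, with $\beta>0$.
Then $V(k)\approx(1+k)^{-\beta}$. If $\lambda_j=(1+j)^\delta$, the inhomogeneous
estimate \eqref{est} holds if and only if
$\delta\le\frac\beta q-\big(\frac1{p\wedge2}-\frac1q\big)_+$.
\end{rem}

\begin{prop}\label{crit}
In each of the following cases $n=\sigma_p(w)$.
\begin{enumerate}[(i)]
\item If $d\ge3$, $p=2$, $w=|x|^2$, and $n=1$, then the conclusion of Theorem
\ref{main}(i) holds under \eqref{ell} and \eqref{reg}.
\item If $w=1$ and $n=d|1/p-1/2|\in\bN$, then the failure described in Theorem
\ref{main}(ii) occurs for a symbol satisfying \eqref{ell} and \eqref{reg}.
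\end{enumerate}
\end{prop}

\begin{proof}
(i) Here $\|f\|_{2,w}=\|\nabla\hat f\|_{L_2}$. Hardy's inequality
$\|\hat f/|\xi|\|_{L_2}\le N\|\nabla\hat f\|_{L_2}$ gives
$\|m(D)\|_\op\le N\sup(|m|+|\xi||\nabla m|)$. This yields the bounds of Corollary
\ref{cor:T}, and the proof of Theorem \ref{main}(i) uses smoothness only through
these bounds.

(ii) Let $X$ be the Banach space of $m\in C^n(\bR^d\setminus\{0\})$ for which
$|\xi|^{|\alpha|}\partial^\alpha m$ is bounded when $|\alpha|\le n$. It suffices to
find $m\in X$ with $\|m(D)\Delta_0\|_\op=\infty$. Indeed, we may then arrange that
$1/4\le m\le1/2$, as at the end of Section \ref{sec:prop}. The symbol \eqref{bad}
satisfies \eqref{reg}, and the proof of Theorem \ref{main}(ii) applies to it.

By duality, let $p<2$. Fix a ball $B$ on which $\varphi\ge1/2$. By the uniform
boundedness principle, it is enough to find a bounded family of $m\in X$,
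supported in $B$, for which $\|\check m\|_{L_p}$ is unbounded. We superpose
classical oscillating multipliers. Given $L\in\bN$, take disjoint balls
$B_\varepsilon(\xi_k)\subset B$, $1\le k\le L$, with $\varepsilon^d\approx1/L$.
Fix $0\ne\zeta\in C_c^\infty(B_1(0))$ and put
\[
m_k(\xi)=R_k^{-n}\zeta\big((\xi-\xi_k)/\varepsilon\big)
\ee^{iR_k|\xi-\xi_k|^2/\varepsilon},\qquad R_k\ge1/\varepsilon .
\]
Then $\|\sum_km_k\|_X\lesssim1$. Plancherel's theorem and the dispersive estimate
for the Schr\"odinger group give
\[
\|\check m_k\|_{L_2}\approx R_k^{-n}\varepsilon^{d/2},\qquad
\|\check m_k\|_{\infty}\lesssim R_k^{-n}(\varepsilon/R_k)^{d/2}.
\]
Hence $\|\check m_k\|_{L_p}^p\ge\|\check m_k\|_{L_2}^2\|\check m_k\|_\infty^{p-2}
\gtrsim L^{-p/2}$. Moreover, $\check m_k\to0$ uniformly as $R_k\to\infty$.
Choosing $R_1,R_2,\dots$ successively large, we therefore obtain
$\|\sum_k\check m_k\|_{L_p}^p\gtrsim L^{1-p/2}$, which is unbounded in $L$.
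\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
Take $\br=\bg$ and $\lambda_j=W(2^{-j\gamma})^{-1/q}$. Since $v\in A_\infty$, we
have $W(2t)\lesssim W(t)$, and $W(\varepsilon t)\lesssim\varepsilon^\delta W(t)$
for $\varepsilon\le1$ and some $\delta>0$. So $\bb$ has a controlled difference.
For $\nu=1_{(0,T)}v\dd t$ we have $V(k)\approx W(2^{-k\gamma})$ for $k\ge0$, and
Theorem \ref{two} applies. For $\nu=v\dd t$ in the homogeneous setting,
$\cH<\infty$ and $\nu(I_k)\lambda_k^q\approx1$. In this setting
$\|u\|_{H_p^\bg(w)}\approx\||D|^\gamma u\|_{p,w}$ by \eqref{LP} and \eqref{pt}.
Theorem \ref{main}, Lemma \ref{index}(iii), and Proposition \ref{crit}(ii) give
the remaining claims.
\end{proof}

The same proof gives the two-sided estimate for every $w\in A_p$, provided that
$n>\sigma_p(w)$. In \cite[Theorem 1.2]{CKL} it is stated for $v\in A_q$ only. We
can also lower the smoothness required in \cite[Corollary 3.4]{CKL}.

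\begin{corollary}
Let $T<\infty$, $p,q\in(1,\infty)$, $w\in A_p$, $v\in A_q(\bR)$, and
$2^{q\bb(j)}=2^{j\gamma q}\int_0^{2^{-j\gamma}}v$. Let $\psi$ satisfy \eqref{ell}
and have smoothness $s>\sigma_p(w)$. For $u_0\in B^\bb_{p,q}(w)$ and
$f\in L_q((0,T),v;L_p(w))$, the problem $\partial_tu=\psi(t,D)u+f$, $u(0)=u_0$, has
a unique solution on $[0,T]$, and
\[
\|u\|_{L_q((0,T),v;H_p^\bg(w))}\le
C\big(\|u_0\|_{B^\bb_{p,q}(w)}+\|f\|_{L_q((0,T),v;L_p(w))}\big),
\]
with $C$ independent of $u_0$ and $f$. Here the norms are inhomogeneous, and
$\int_0^tS_kf$ is added to the identity in Definition \ref{def:sol}.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, we need only construct a solution with $u_0=0$. Extend $f$
by zero and put $u(t)=\int_0^t\cT_{t,\tau}f(\tau)\dd\tau$. This is a solution by
Fubini's theorem. Corollary \ref{cor:T} gives
$\|u(t)\|_{p,w}\le NT\,\bM(\|f(\cdot)\|_{p,w})(t)$, which controls $S_0u$. Let
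$\cG_L$ be the operator of Theorem \ref{duh}. For $|j|<L$,
\[
2^{j\gamma}\Delta_ju=(|\xi|^{-\gamma}\chi)(2^{-j}D)\Delta_j\cG_Lf .
\]
Now apply \eqref{pt}, \eqref{LP}, and Theorem \ref{duh}, and let $L\to\infty$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{two}}\label{sec:pf}

The following proposition is proved in Section \ref{sec:prop}.

\begin{prop}\label{key}
Let $w\in A_p$ and $s>0$.
\begin{enumerate}[(i)]
\item If $w\in\cW_p^s$, then $\|g(2^{-j}D)\Delta_j\|_\op\le N\|g\|_{\cB^s}$ for
all $g\in\cB^s$ and $j\in\bZ$.
\item If $w\notin\cW_p^s$, then there is $m\in\cM^s$ with $1/4\le m\le1/2$ and
$\sup_j\|m(D)\Delta_j\|_\op=\infty$.
\end{enumerate}
\end{prop}

\begin{corollary}\label{cor:T}
Under the hypotheses of Theorem \ref{main}(i), for $t>\tau\ge0$ and $j\in\bZ$,
\[
\|\cT_{t,\tau}\Delta_j\|_\op\le N\ee^{-c(t-\tau)2^{j\gamma}},\qquad
\|\psi(t,D)S_j\|_\op\le N2^{j\gamma},\qquad\|\cT_{t,\tau}\|_\op\le N .
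\]
\end{corollary}

\begin{proof}
Put $h_j=(t-\tau)2^{j\gamma}$ and
\[
a(\xi)=1-\chi(\xi)-\frac{\chi(\xi)}{h_j}\int_\tau^t\psi(\tau',2^j\xi)\dd\tau' .
\]
Then $\|a\|_{\cB^s}\le N$ and $\Re a\ge4^{-\gamma}\kappa$. By Lemma \ref{exp},
\begin{equation}\label{rep}
\cT_{t,\tau}\Delta_j=(\ee^{-h_ja})(2^{-j}D)\Delta_j,\qquad
\|\ee^{-h_ja}\|_{\cB^s}\le N\ee^{-ch_j}.
\end{equation}
Proposition \ref{key} gives the first bound. In the same way,
$\|(\cT_{t,\tau}-I)\Delta_j\|_\op\le Nh_j$ if $h_j\le1$, and
$\|\psi(t,D)\Delta_i\|_\op\le N2^{i\gamma}$. Summing the latter over $i\le j$
gives the second bound. For the third, let $k$ be the largest integer with
$h_k\le1$, and write
\[
\cT_{t,\tau}=S_k+\sum_{j\le k}(\cT_{t,\tau}-I)\Delta_j+\sum_{j>k}\cT_{t,\tau}\Delta_j .
\]
On $\cS$ these series converge in $L_2$, and the norms of the terms have sum at
most $N$.
\end{proof}

The lower bounds rest on the following test data.

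\begin{lem}\label{test}
Assume the hypotheses of Theorem \ref{main}(i), and put $c_0=2^{-\gamma-1}/M$. Let
$J\subset\bJ$ be a finite set with no two consecutive elements, let $x=(x_j)$ be a
nonnegative sequence supported in $J$, and let $p_*\in\{2,p\}$. Then there is
$u_0\in\cS$ such that
\begin{gather*}
2^{\bb(i)}\|\Pi_iu_0\|_{p,w}\le N\sum_{|j-i|\le1}x_j,\qquad
N^{-1}\|x\|_{\ell_q}\le\|u_0\|_{B_{p,q}^\bb(w)}\le N\|x\|_{\ell_q},\\
\|u_0\|_{H_p^\br(w)}\le N\|\lambda x\|_{\ell_{p_*}},\qquad
\|u(t)\|_{H_p^\br(w)}\ge N^{-1}\|\lambda x\|_{\ell_{p_*}}
\quad\text{for }t\le c_02^{-\gamma\max J}.
\end{gather*}
\end{lem}

\begin{proof}
Fix $0\le\zeta\in C_c^\infty(B_1(0))$ with integral $1$. The symbol of $\Pi_j$
equals $1$ at $2^je_1$. Choose $\varepsilon\le2^{\min J-1}$ so small that it is at
least $1/2$ on $B_\varepsilon(2^je_1)$ for each $j\in J$. Let $B_j$ be balls of
radius $1/(2\varepsilon)$ with centers $y_j$, all equal if $p_*=2$ and pairwise
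disjoint otherwise. Put
\[
f_j(y)=\int\ee^{i(y-y_j)\cdot(2^je_1+\varepsilon\eta)}\zeta(\eta)\dd\eta,\qquad
a_j=\frac{2^{-\bb(j)}x_j}{w(B_j)^{1/p}},\qquad u_0=\sum_{j\in J}a_jf_j .
\]
By the choice of the balls,
\begin{equation}\label{balls}
\Big\|\Big(\sum_j|2^{\br(j)}a_j|^21_{B_j}\Big)^{1/2}\Big\|_{p,w}
=\|\lambda x\|_{\ell_{p_*}}.
\end{equation}
We have $\Pi_if_j=0$ for $|i-j|\ge2$. Also $|f_j|\le N\bM1_{B_j}$ and
$|\Pi_if_j|\le N\bM f_j$. The upper bounds follow from \eqref{balls} and the
boundedness of $\bM$ on $L_p(w;\ell_2)$.

Let $j\in J$, $y\in B_j$, $|\eta|<1$, and $0\le t\le c_02^{-j\gamma}$. Then
\[
z=i\varepsilon(y-y_j)\cdot\eta+\int_0^t\psi(\tau,2^je_1+\varepsilon\eta)\dd\tau
\]
satisfies $|z|\le1$, so $\Re\,\ee^z\ge\ee^{-1}\cos1$. Hence
$|\Pi_ju(t)|=a_j|\Pi_j\cT_{t,0}f_j|\ge N^{-1}a_j1_{B_j}$. With \eqref{balls}, this
gives the lower bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
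\emph{Step 1: existence and uniqueness.} Put
$u(t)=\sum_{j\ge0}\cT_{t,0}\Pi_ju_0$. For $j\ge1$ the $j$th term has spectrum in
$\{|\xi|\approx2^j\}$, and its $L_p(w)$-norm grows at most exponentially in $j$.
So the series converges in $\cS'$, and $S_ku(t)=\cT_{t,0}S_ku_0$. The identity
\[
\cT_{t,0}S_kf=S_kf+\int_0^t\psi(\tau,D)S_{k+1}\cT_{\tau,0}S_kf\dd\tau
\]
holds for $f\in\cS$ by the Fourier transform. (The integrand is weakly measurable
in the separable space $L_p(w)$, hence measurable.) By Corollary \ref{cor:T} it
extends to $f\in L_p(w)$. Taking $f=S_{k+1}u_0$ shows that $u$ is a solution.

For any solution, $\Pi_ju$ satisfies a linear integral equation in $L_p(w)$ whose
coefficient $\psi(t,D)S_{j+1}$ has norm at most $N2^{j\gamma}$. Gronwall's
inequality gives uniqueness. Applied backward in time, it gives
\begin{equation}\label{back}
\|\Pi_ju_0\|_{p,w}\le\ee^{Nt2^{j\gamma}}\|\Pi_ju(t)\|_{p,w}.
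\end{equation}

\emph{Step 2: $C\le N\cH$.} In both settings, Corollary \ref{cor:T} gives
\begin{equation}\label{block}
\|\Pi_ju(t)\|_{p,w}+2^{-j\gamma}\|\Pi_j\psi(t,D)u(t)\|_{p,w}
\le N\ee^{-ct/t_j}\|\Pi_ju_0\|_{p,w}.
\end{equation}
Since $\br-\bb$ has a controlled difference,
\begin{equation}\label{tail}
\lambda_j\ee^{-ct/t_j}\le N4^{k-j}\lambda_k,\qquad t\in I_k,\quad j\ge k .
\end{equation}
Put $p_*=p\wedge2$ and $x_j=2^{\bb(j)}\|\Pi_ju_0\|_{p,w}$. The norm of
$L_p(w;\ell_2)$ is at most that of $\ell_{p_*}(L_p(w))$. So for $t\in I_k$, the
integrand in \eqref{est} is at most
\[
N\Big(\sum_{j\le k}(\lambda_jx_j)^{p_*}\Big)^{q/p_*}
+N\lambda_k^q\sum_{j>k}2^{(k-j)q}x_j^q .
\]
Multiply by $\nu(I_k)$ and sum over $k$. Because $\nu(I_k)\lambda_k^q\le\cH^q$,
the second term contributes at most $N\cH^q\|x\|_{\ell_q}^q$. If $q\le p_*$, the
first contributes at most $N\sum_jV(j)\lambda_j^qx_j^q\le N\cH^q\|x\|^q_{\ell_q}$.
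If $q>p_*$, we use Muckenhoupt's Hardy inequality \cite{Mu} for discrete measures:
for $\beta>1$ and nonnegative sequences,
\[
\sum_k\nu_k\Big(\sum_{j\le k}a_jy_j\Big)^\beta\le
N(\beta)\sup_k\Big[\sum_{i\ge k}\nu_i\Big]\Big[\sum_{j\le k}a_j^{\beta'}\Big]^{\beta-1}
\sum_jy_j^\beta .
\]
Take $\beta=q/p_*$, $\nu_k=\nu(I_k)$, $a_j=\lambda_j^{p_*}$, and $y_j=x_j^{p_*}$.
Then $p_*\beta'=\theta$, and the supremum equals $\cH^q$.

\emph{Step 3: $\cH\le NC$.} Let $k_0$ be the least positive integer with
$2^{-k_0\gamma}\le c_0$, and suppose that $k-k_0\in\bJ$. For sets $J$ with
$\max J\le k-k_0$, Lemma \ref{test} gives
\[
V(k)^{1/q}\|\lambda x\|_{\ell_{p\wedge2}}\le NC\|x\|_{\ell_q}.
\]
Multiplication by $\lambda$ has norm $\|\lambda\|_{\ell_\theta(J)}$ from
$\ell_q(J)$ to $\ell_{p\wedge2}(J)$. Treating even and odd indices separately, we
get $V(k)^{1/q}\|(\lambda_j)_{j\le k-k_0}\|_{\ell_\theta}\le NC$. By the
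controlled difference, the range of $j$ can be extended to $j\le k$.

This leaves $0\le k<k_0$ in the inhomogeneous setting, where it suffices to show
that $V(0)^{1/q}\lambda_0\le NC$. Take
$u_0(y)=\int\ee^{i\varepsilon y\cdot\eta}\zeta(\eta)\dd\eta$ with $\varepsilon<1$,
and put $B=B_{1/(2\varepsilon)}(0)$. Then $\Pi_0u=u$, and $\Pi_ju=0$ for $j\ge1$.
As in Lemma \ref{test}, $\|u_0\|_{p,w}\le Nw(B)^{1/p}$, and $|u(t)|\ge N^{-1}1_B$
for $t\le\varepsilon^{-\gamma}/(2M)$. Insert this in \eqref{est} and let
$\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Take $m$ from Proposition \ref{key}(ii), and define
\begin{equation}\label{bad}
\psi(t,\xi)=-|\xi|^\gamma\Big(1-\frac{m(\xi)}{1+t|\xi|^\gamma m(\xi)}\Big).
\end{equation}
Then $-\psi\ge|\xi|^\gamma/2$. To check the smoothness, put $h=t2^{j\gamma}$. Take
$\tilde\chi\in C_c^\infty(\bR^d\setminus\{0\})$ with $0\le\tilde\chi\le1$ and
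$\tilde\chi=1$ on the support of $\chi$. The function
\[
a=1-\tilde\chi+\tilde\chi\,\frac{1+h|\xi|^\gamma m(2^j\xi)}{1+h}
\]
is bounded in $\cB^s$ and bounded below by a positive constant, uniformly in $t$
and $j$. By Lemma \ref{exp}, $\chi\,m(2^j\cdot)/((1+h)a)$ is uniformly bounded in
$\cB^s$. So $\psi$ has smoothness $s$. Integrating \eqref{bad} in time gives
\[
\cT_{t,0}=\big(I+t|D|^\gamma m(D)\big)\ee^{-t|D|^\gamma}.
\]

Suppose that the homogeneous estimate holds and that
$\inf_k\nu(I_k)\lambda_k^q>0$. In what follows, $C$ is independent of $j$ and $f$.
Let $0\ne f\in\cS$ and $u_0=\Delta_jf$. Then
$\|u_0\|_{B^\bb_{p,q}(w)}\le C2^{\bb(j)}\|f\|_{p,w}$, so there is $t\in I_j$ with
$\|u(t)\|_{H_p^\br(w)}\le C2^{\br(j)}\|f\|_{p,w}$. Only three blocks of $u(t)$ can
be nonzero, and therefore $\|u(t)\|_{p,w}\le C\|f\|_{p,w}$. Now
\[
m(D)\Delta_jf=(t|D|^\gamma)^{-1}\chi(2^{-j}D)\big(\ee^{t|D|^\gamma}u(t)-\Delta_jf\big),
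\qquad2^{-\gamma}<t2^{j\gamma}\le1 .
\]
By \eqref{pt}, $\|m(D)\Delta_jf\|_{p,w}\le C\|f\|_{p,w}$. This contradicts the
choice of $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Assume (a) and (b). Then $V(k)^{1/q}\lambda_j\approx(V(k)/V(j))^{1/q}$, so
$\cH<\infty$ in both cases of (b). By \eqref{back},
$\|\Pi_ju_0\|_{p,w}\le N\|\Pi_ju(t)\|_{p,w}$ for $t\le t_{j+1}$. If $p=q=2$, the
lower bound in \eqref{equiv} now follows from Fubini's theorem. In the other case,
the intervals $E_j=(t_{j+1+k_1},t_{j+1}]$ overlap at most $k_1$ times, and
$\nu(E_j)\ge V(j+1)/2\approx\lambda_j^{-q}$. Hence
\[
\|u_0\|^q_{B_{p,q}^\bb(w)}\lesssim
\sum_j\int_{E_j}2^{q\br(j)}\|\Pi_ju(t)\|_{p,w}^q\,\nu(\mathrm dt)
\le k_1\int\|u(t)\|^q_{H_p^\br(w)}\nu(\mathrm dt).
\]

Conversely, assume \eqref{equiv}. Theorem \ref{main} gives $\cH<\infty$, and in
particular $V(k)\lambda_k^q\lesssim1$. Apply Lemma \ref{test} with $p_*=p\vee2$,
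$x=1_J$, and $\min J=k$. A bounded linear operator on $L_p(w)$ is bounded on
$L_p(w;\ell_2)$, by the Marcinkiewicz--Zygmund theorem. So for all $t$,
\[
\|u(t)\|_{H_p^\br(w)}\le N\|u_0\|_{H_p^\br(w)}\le N\|\lambda\|_{\ell_{p\vee2}(J)}.
\]
For $t\in I_i$ with $i<k$, \eqref{block} and \eqref{tail} give
$\|u(t)\|_{H_p^\br(w)}\le N2^{i-k}\lambda_i$. Splitting the integral in
\eqref{equiv} at $t_{k-h}$, we obtain
\begin{equation}\label{count}
\#J\lesssim V(k-h)\|\lambda\|^q_{\ell_{p\vee2}(J)}+2^{-hq},\qquad0\le h\le k .
\end{equation}
Taking $J=\{k\}$ and a large fixed $h$ proves (a).

Suppose that no $k_1$ as in (b) exists. Then for every $L\in\bN$ there is $k$ with
$V(k+2L)>V(k)/2$. By (a), $\lambda_j\approx\lambda_k$ for $k\le j\le k+2L$. Since
$\cH<\infty$, this forces $\theta=\infty$, that is, $q\le p\wedge2$. On the other
hand, \eqref{count} with $h=0$ and $J=\{k,k+2,\dots,k+2L\}$ gives
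$L\lesssim L^{q/(p\vee2)}$, so $q\ge p\vee2$. Hence $p=q=2$.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{sec:prop}

\subsection{The upper bound}
We localize an $L_2$-bound to cubes of the size of the kernel, a device familiar
from Fefferman's work \cite{Fe}. Let $g=\sum_lg_l$ as in Definition \ref{def:sym}.
The kernel of $g_l(2^{-j}D)$ is supported in $\{|x|\le2^{l+1-j}\}$. So for
$F\in L_2$, Plancherel's theorem gives
\begin{equation}\label{loc}
\int_Q|g_l(2^{-j}D)F|^2\le\|g_l\|_\infty^2\int_{3Q}|F|^2,\qquad Q\in\cD_{j-l-1}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{key}(i)]
Let $f\in\cS$, $F=\Delta_jf$, and $G=g_l(2^{-j}D)F$. For $P\in\cD_j$ put
\[
v_P=w(P)^{1/p},\qquad F_P=\langle|F|^2\rangle_P^{1/2},\qquad
G_P=\langle|G|^2\rangle_P^{1/2}.
\]
We have $G=\chi(2^{-j}D)G$. So \eqref{pt} and the maximal theorem give
\begin{equation}\label{disc}
\|G\|_{p,w}\le N\|(v_PG_P)\|_{\ell_p},\qquad\|(v_PF_P)\|_{\ell_p}\le N\|f\|_{p,w}.
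\end{equation}
Let $Q\in\cD_{j-l-1}$. We apply H\"older's inequality, then \eqref{loc}, and then
H\"older's inequality again, using also the nesting of the spaces $\ell_\rho$:
\begin{align*}
\|(v_PG_P)_{P\subset Q}\|_{\ell_p}
&\le\|(v_P)_{P\subset Q}\|_{\ell_{\rho_1}}\|(G_P)_{P\subset Q}\|_{\ell_2}\\
&\le\|g_l\|_\infty\|(v_P)_{P\subset Q}\|_{\ell_{\rho_1}}\|(F_P)_{P\subset3Q}\|_{\ell_2}\\
&\le\|g_l\|_\infty\|(v_P)_{P\subset Q}\|_{\ell_{\rho_1}}
\|(v_P^{-1})_{P\subset3Q}\|_{\ell_{\rho_2}}\|(v_PF_P)_{P\subset3Q}\|_{\ell_p}.
\end{align*}
The cube $3Q$ lies in a cube made of $2^{(l+3)d}$ members of $\cD_j$. So the
product of the two middle norms is at most $\Lambda_{l+3}$. Summing $p$th powers
over $Q$ and using \eqref{disc}, we find
$\|G\|_{p,w}\le N\Lambda_{l+3}\|g_l\|_\infty\|f\|_{p,w}$. It remains to sum over
$l$.
\end{proof}

\subsection{The lower bound}
The next lemma is a form of the de Leeuw--Kahane--Katznelson theorem \cite{LKK}.
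The short proof is Nazarov's \cite{Na}.

\begin{lem}\label{LKK}
Let $(a_k)_{k\in\bZ^d}$ be nonnegative and supported in $[-L,L]^d$, where
$L\in\bN$, and let $\|a\|_{\ell_2}=1$. Then there is a trigonometric polynomial
$\Theta(\xi)=\sum_kc_k\ee^{-ik\cdot\xi}$, of degree at most $2L$ in each variable,
such that $|\Theta|\le3^d$ and $|c_k|\ge10^{-3/2}a_k$ for all $k$.
\end{lem}

\begin{proof}
We integrate over the torus with its probability measure. Let
$e_k(\xi)=\ee^{-ik\cdot\xi}$ and $\Phi(z)=(1+|z|^2)^{1/2}$. On
$\mathbb C=\bR^2$, the gradient of $\Phi$ is $z/\Phi(z)$ and its Hessian is at
least $\Phi(z)^{-3}$. Choose signs $\epsilon_k$ so that $g=\sum_k\epsilon_ka_ke_k$
maximizes $\int\Phi(g)$, and put $\Theta_0=g/\Phi(g)$. Then $|\Theta_0|\le1$.
Changing the $k$th sign and applying Taylor's formula, we get
\[
0\ge-2a_k\Big|\int\Theta_0\overline{e_k}\Big|
+2a_k^2\int\big(1+(|g|+2)^2\big)^{-3/2}.
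\]
Since $\int(|g|+2)^2\le9$, Jensen's inequality shows that the last integral is at
least $10^{-3/2}$. Finally, convolve $\Theta_0$ in each variable with the de la
Vall\'ee Poussin kernel of order $L$. This kernel has $L_1$-norm at most $3$ and
degree at most $2L$, and it preserves the frequencies in $[-L,L]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}(ii)]
Suppose that $\sup_j\|m(D)\Delta_j\|_\op<\infty$ for every $m\in\cM^s$. We show
that $w\in\cW_p^s$. For $f,f'\in\cS$, the functional
$m\mapsto\int f'\,m(D)\Delta_jf$ is continuous on the Banach space $\cM^s$. So the
uniform boundedness principle gives
\begin{equation}\label{ubp}
\sup_j\|m(D)\Delta_j\|_\op\le C\|m\|_{\cM^s}.
\end{equation}
Fix a cube $Q$ and $l\ge0$. Below, $C$ is independent of both. Translating $w$
changes neither \eqref{ubp} nor $[w]_{A_p}$. We may therefore assume that, for
some $h>0$, the subcubes of $Q$ are
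\[
P_k=h(k+[0,1)^d),\qquad k\in Z:=\{0,\dots,2^l-1\}^d .
\]
Put $v_k=w(P_k)^{1/p}$.

Choose $\phi\in\cS$ such that $\phi(0)=1$, $\phi=0$ on $\bZ^d\setminus\{0\}$, and
$\hat\phi\in C_c^\infty(\bR^d\setminus\{0\})$. For instance, multiply
$\prod_i\frac{\sin\pi x_i}{\pi x_i}$ by a Schwartz function that equals $1$ at $0$
and has compact spectrum far from the origin. Let
$\eta\in C_c^\infty(\bR^d\setminus\{0\})$ equal $1$ on the support of $\hat\phi$.

Let $\Theta$ be any polynomial given by Lemma \ref{LKK} with $L=2^l$, and put
$m(\xi)=(\eta\Theta)(h\xi)$. Bernstein's inequality gives
$|\partial^\alpha m|\le C_\alpha2^{l|\alpha|}|\xi|^{-|\alpha|}$, so
$\|m\|_{\cM^s}\le C2^{ls}$ by \eqref{interp}. The support of $m$ meets boundedly
many dyadic annuli. Hence \eqref{ubp} gives $\|m(D)\|_\op\le C2^{ls}$.

For $z=(z_k)_{k\in Z}$, put $f(x)=\sum_kz_k\phi(x/h-k)$ and $G=m(D)f$. Then
$G=\sum_kc_kf(\cdot-hk)$, so $G(hk)=(c*z)_k$. The decay of $\phi$ gives
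$|f|\le C\bM(\sum_k|z_k|1_{P_k})$. The identity $G=\eta(hD)G$ gives
$|G(hk)|\le C\inf_{P_k}\bM G$. By the maximal theorem,
\begin{equation}\label{conv}
\|v\,(c*z)\|_{\ell_p(Z)}\le C\|G\|_{p,w}\le C2^{ls}\|vz\|_{\ell_p(Z)}.
\end{equation}

\emph{Case $p\le2$.} Let $v$ attain its minimum at $k_0$, and let $z=1_{\{k_0\}}$.
Choose $a\ge0$ on $Z$ with $\|a\|_{\ell_2}=1$ and
$\|va\|_{\ell_p}=\|v\|_{\ell_{\rho_1}}$. Choose $\Theta$ with
$|c_{k-k_0}|\ge10^{-3/2}a_k$. Then \eqref{conv} gives
$\|v\|_{\ell_{\rho_1}}\le C2^{ls}\min v$.

\emph{Case $p>2$.} Let $v$ attain its maximum at $k_0$. Choose $a\ge0$ on $Z$ with
$\|a\|_{\ell_2}=1$ and $\|va\|_{\ell_p}=\|1/v\|^{-1}_{\ell_{\rho_2}}$. Choose
$\Theta$ with $|c_{k_0-k}|\ge10^{-3/2}a_k$, and then $z$ with $|z_k|=a_k$ and
$c_{k_0-k}z_k\ge0$. Then $(c*z)_{k_0}\ge10^{-3/2}$, and \eqref{conv} gives
$\max v\le C2^{ls}\|1/v\|^{-1}_{\ell_{\rho_2}}$.

In both cases $\Lambda_l\le C2^{ls}$, so $w\in\cW^s_p$. Consequently, if
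$w\notin\cW_p^s$, then $\sup_j\|m(D)\Delta_j\|_\op=\infty$ for some $m\in\cM^s$.
The same holds for the real or the imaginary part of $m$. Multiplying that part by
a small constant and adding $3/8$ gives the required function.
\end{proof}

\appendix
\section{Weighted multiplier theorem and the Duhamel operator}\label{app:mult}

In this appendix $w\in A_p$ and $s>\sigma_p(w)$, and constants may depend on $w$.

\begin{thm}\label{mik}
We have $\|m(D)\|_\op\le N\|m\|_{\cM^s}$ for all $m\in\cM^s$.
\end{thm}

\begin{thm}\label{duh}
Let $\psi$ satisfy \eqref{ell} and have smoothness $s$, and put
$\psi(t,\xi)=-|\xi|^\gamma$ for $t\le0$. Let $q\in(1,\infty)$ and $v\in A_q(\bR)$.
Then the operators
\[
\cG_Lf(t)=\int_{-\infty}^t\sum_{|j|\le L}|D|^\gamma\Delta_j\cT_{t,\tau}f(\tau)\dd\tau
\]
are bounded on $L_q(\bR,v;L_p(w))$, uniformly in $L$.
\end{thm}

Both theorems are false for $0<s<\sigma_p(w)$. For the first, take $m$ from
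Proposition \ref{key}(ii). For the second, take $v=1$, $\psi=-|\xi|^\gamma/m$, and
$f(t)=1_{(0,T)}(t)\Delta_jf_0$ with $f_0\in\cS$ and $|j|<L$. For $0<t<T$ we then
have $\cG_Lf(t)=m(D)(I-\ee^{t\psi(D)})\Delta_jf_0$. A uniform bound would give some
$t\in(T/2,T)$ at which this has norm at most $C\|f_0\|_{p,w}$. Letting
$T\to\infty$ and using Fatou's lemma, we would get $\|m(D)\Delta_j\|_\op\le C$.

Without weights, the passage from one scale to all scales is due to Carbery
\cite{Ca} and Seeger \cite{Se}; see also \cite{BRS}. We use a maximal function of
large aperture, an idea that appears in \cite{Be}, and we bound it by a testing
argument in the manner of Sawyer \cite{Sa}.

Let $p\ge2$ and $\beta=(p/2)'\in(1,\infty]$. For dyadic cubes $P,P'$ of equal
size, write $P\to P'$ if $P'\subset3P^{(l)}$, where $P^{(l)}$ is the $l$th dyadic
ancestor of $P$. For $\phi\ge0$ define
\[
\cN_l\phi(x)=\sup\Big\{\frac1{w(P')}\int_P\phi w:\ P\to P',\ x\in P'\Big\}.
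\]

\begin{lem}\label{max}
For $l\ge1$,
$\|\cN_l\phi\|_{L_\beta(w)}\le Nl^{1/\beta}\Lambda_{l+2}^2\|\phi\|_{L_\beta(w)}$.
\end{lem}

\begin{proof}
If $p=2$, then $w(P)/w(P')\le\Lambda_{l+2}^2$, and the claim follows. Let $p>2$
and $A=\Lambda_{l+2}^{2\beta}$. Since $\rho_2=2\beta$ and $\rho_2/p=\beta-1$,
\begin{equation}\label{one}
\sum_{P':\,P\to P'}\big(w(P)/w(P')\big)^{\beta-1}\le A\qquad\text{for every }P.
\end{equation}
Let $\bM_w$ be the dyadic maximal operator of the measure $w\dd x$. It is bounded
on $L_r(w)$ for every $r>1$. For a dyadic cube $S$, put
\[
h_S(x)=\sup\{w(P)/w(P'):P\subset S,\ P\to P',\ x\in P'\},\qquad\sup\emptyset=0 .
\]
We claim that
\begin{equation}\label{testing}
\int h_S^\beta\,w\le NlA\,w(S).
\end{equation}

Put $G=\bM(w1_S)$. Since $w^{1-p'}\in A_{p'}$,
\begin{equation}\label{Gw}
\int(G/w)^{p'}w=\int G^{p'}w^{1-p'}\le Nw(S).
\end{equation}
By H\"older's inequality, $\int_SG\le Nw(S)$. Let $\mathcal F$ consist of $S$ and,
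for each $k\ge1$, the maximal dyadic cubes $F\subset S$ with
$\langle w\rangle_F>2^k\langle w\rangle_S$. Then
\[
\sum_{F\in\mathcal F}w(F)\le w(S)+\sum_{k\ge1}2^{d+k}\langle w\rangle_S
\big|\{x\in S:G>2^k\langle w\rangle_S\}\big|\le Nw(S).
\]
Each dyadic $P\subset S$ lies in some $F\in\mathcal F$ with
$\langle w\rangle_P\le2\langle w\rangle_F$. Fix one such $F$ for each $P$. We
split the supremum defining $h_S$ into two parts.

Suppose first that $P^{(l)}\not\subset F$. Then $P$ is fewer than $l$ generations
below $F$. By \eqref{one}, these cubes contribute to \eqref{testing} at most
\[
\sum_P\sum_{P':\,P\to P'}\Big(\frac{w(P)}{w(P')}\Big)^\beta w(P')
\le A\sum_Pw(P)\le lA\sum_{F\in\mathcal F}w(F)\le NlA\,w(S).
\]

Suppose next that $P^{(l)}\subset F$ and $P\to P'$. Then $P'\subset3F\subset3S$,
and $\langle w\rangle_P\le2\cdot3^dG$ on $P'$. Hence
$w(P)/w(P')\le N\bM_w(G/w)$ on $P'$. By \eqref{one},
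$(w(P)/w(P'))^\beta\le NA\,\bM_w(G/w)$ there. By \eqref{Gw}, these cubes
contribute at most
\[
NA\int_{3S}\bM_w(G/w)\,w\le NA\,w(3S)^{1/p}\|G/w\|_{L_{p'}(w)}\le NA\,w(S).
\]
This proves \eqref{testing}.

For $k\in\bZ$, let $\mathcal E_k$ be the family of maximal dyadic cubes $S$ with
$\int_S\phi w>2^kw(S)$. Maximal cubes exist because $\phi\in L_\beta(w)$ and
$w(S)\to\infty$ along increasing chains. If the $w$-average of $\phi$ on $P$ lies
in $(2^k,2^{k+1}]$, then $P$ is contained in some $S\in\mathcal E_k$. Therefore
$(\cN_l\phi)^\beta\le\sum_k2^{(k+1)\beta}\sum_{S\in\mathcal E_k}h_S^\beta$, and
\eqref{testing} gives
\[
\int(\cN_l\phi)^\beta w\le NlA\sum_k2^{k\beta}w(\{\bM_w\phi>2^k\})
\le NlA\int\phi^\beta w .\qedhere
\]
\end{proof}

Since $s>\sigma_p(w)$, the operator $\cN=\sum_{l\ge0}2^{-2ls}\cN_{l+1}$ is bounded
on $L_\beta(w)$.

\begin{lem}\label{dom}
For $g\in\cB^s$, $F\in L_2$, $j\in\bZ$, and $0\le\phi\in L_\beta(w)$,
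\[
\int\bE_j\big(|g(2^{-j}D)F|^2\big)\,\phi w
\le3^d\|g\|_{\cB^s}^2\int\bE_j(|F|^2)\,(\cN\phi)\,w .
\]
\end{lem}

\begin{proof}
Let $P,P'$ run over $\cD_j$. With $g_l$ in place of $g$, \eqref{loc} bounds the
left side by
\[
\|g_l\|_\infty^2\sum_{Q\in\cD_{j-l-1}}\max_{P\subset Q}\langle\phi w\rangle_P
\sum_{P'\subset3Q}\int_{P'}|F|^2
\le3^d\|g_l\|_\infty^2\int\bE_j(|F|^2)\,(\cN_{l+1}\phi)\,w .
\]
Use $\cN_{l+1}\phi\le2^{2ls}\cN\phi$, take square roots, and sum over $l$ by
Minkowski's inequality.
\end{proof}

Since $\Delta_j=\chi(2^{-j}D)\Delta_j$, it follows from \eqref{LP}, \eqref{pt},
and the vector-valued maximal theorem that
\begin{equation}\label{sq}
\|F\|_{p,w}^2\approx\Big\|\sum_{j\in\bZ}\bE_j(|\Delta_jF|^2)\Big\|_{L_{p/2}(w)},
\qquad F\in L_2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{mik}]
By duality and Lemma \ref{index}(i), we may assume that $p\ge2$. Apply Lemma
\ref{dom} with $g=\chi\,m(2^j\cdot)$ and $F=\Delta_jf$, and sum over $j$. Then use
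H\"older's inequality and \eqref{sq}, and take the supremum over
$\|\phi\|_{L_\beta(w)}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{duh}]
Let $f\in C_c^\infty(\bR^{d+1})$ and $k_j(t)=2^{j\gamma}\ee^{-c2^{j\gamma}|t|}$.
By \eqref{rep},
\[
\Delta_j\cG_Lf(t)=\int_\bR k_j(t-\tau)\,g_{j,t,\tau}(2^{-j}D)\Delta_jf(\tau)\dd\tau,
\qquad\|g_{j,t,\tau}\|_{\cB^s}\le N .
\]
Suppose that $p\ge2$, and let $0\le\phi\in L_\beta(\mathrm dt\otimes w\dd x)$. Let
$\bM_t$ be the maximal operator in time. The Cauchy--Schwarz inequality in $\tau$
and Lemma \ref{dom} give
\begin{align*}
\iint\bE_j\big(|\Delta_j\cG_Lf(t)|^2\big)\phi(t)\,w\dd x\dd t
&\le N\iiint k_j(t-\tau)\bE_j\big(|\Delta_jf(\tau)|^2\big)\cN\phi(t)\,w\dd x\dd\tau\dd t\\
&\le N\iint\bE_j\big(|\Delta_jf(\tau)|^2\big)\,\bM_t(\cN\phi)(\tau)\,w\dd x\dd\tau .
\end{align*}
The operator $\bM_t\cN$ is bounded on $L_\beta(\mathrm dt\otimes w\dd x)$. Summing
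over $j$ and using \eqref{sq}, we see that $\cG_L$ is bounded on
$L_p(\bR;L_p(w))$, uniformly in $L$. The adjoint of $\cG_L$ has a representation
of the same form. By Lemma \ref{index}(i), the bound therefore holds for $p<2$ as
well.

By Corollary \ref{cor:T}, the kernel of $\cG_L$ has operator norm at most
$N\sum_jk_j(t-\tau)\le N|t-\tau|^{-1}$. Off the diagonal it is locally Lipschitz
in each variable, with constant $N\sum_j2^{j\gamma}k_j(t-\tau)\le N|t-\tau|^{-2}$.
For any Banach space $X$, an operator that has such a kernel and is bounded on
$L_p(\bR;X)$ is bounded on $L_q(\bR,v;X)$ for all $q\in(1,\infty)$ and $v\in A_q$.
The bound depends only on these constants, on $p$ and $q$, and on $[v]_{A_q}$
\cite{RRT,HH}. Take $X=L_p(w)$.
\end{proof}

\section{Properties of function spaces}\label{app:facts}

Let $w\in A_p$. Then $w$ is doubling, $w^{1-p'}\in A_{p'}$, and
$w(E)/w(Q)\le N(|E|/|Q|)^\delta$ for $E\subset Q$ and some $\delta>0$
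\cite[Chapter 7]{Gr}. The operator $\bM$ is bounded on $L_p(w)$ and on
$L_p(w;\ell_2)$ \cite{AJ}. The weighted Littlewood--Paley theorem \cite{Ku} states
that
\begin{equation}\label{LP}
\|f\|_{p,w}\approx\Big\|\Big(\sum_{j\in\bZ}|\Delta_jf|^2\Big)^{1/2}\Big\|_{p,w},
\qquad f\in L_2\cup L_p(w).
\end{equation}
For $\phi\in\cS$ and $P\in\cD_j$, the decay of the kernel gives
\begin{equation}\label{pt}
\sup_P|\phi(2^{-j}D)f|\le N\inf_P\min\{\bM f,\ \bM(\bE_j|f|)\},
\end{equation}
where $N$ depends only on $d$ and finitely many seminorms of $\phi$.

Let $s>0$. For an integer $n>s$ and $L\ge1$,
\begin{equation}\label{interp}
\|g\|_\infty\le\|g\|_{\cB^s}\le
NL^s\max_{|\alpha|\le n}L^{-|\alpha|}\|\partial^\alpha g\|_\infty ,
\end{equation}
because $\|g_l\|_\infty$ is at most $N\min\{1,(2^{-l}L)^n\}$ times the maximum.
Bernstein's inequality shows that functions in $\cB^n$ have bounded continuous
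derivatives up to order $n$. We also have \cite[Corollary 2.86]{BCD}
\begin{equation}\label{tame}
\|fg\|_{\cB^s}\le N_0\big(\|f\|_\infty\|g\|_{\cB^s}+\|f\|_{\cB^s}\|g\|_\infty\big).
\end{equation}
By \eqref{tame} and a partition of unity,
$\|\eta\,m(2^j\cdot)\|_{\cB^s}\le N(\eta)\|m\|_{\cM^s}$ for every
$\eta\in C_c^\infty(\bR^d\setminus\{0\})$.

\begin{lem}\label{exp}
Suppose that $\|a\|_{\cB^s}\le A$ and $\Re a\ge2c>0$. Then, with $N=N(d,s,A,c)$,
\[
\|\ee^{-ha}-1\|_{\cB^s}\le Nh\quad(0\le h\le1),\qquad
\|\ee^{-ha}\|_{\cB^s}\le N\ee^{-ch}\quad(h\ge0),\qquad\|1/a\|_{\cB^s}\le N .
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{tame} and the power series of the exponential.
Put $E(h)=\ee^{2ch}\|\ee^{-ha}\|_{\cB^s}$. Then $E\le N$ on $[0,1]$. Since
$\|\ee^{-ha}\|_\infty\le\ee^{-2ch}$, \eqref{tame} gives $E(2h)\le2N_0E(h)$. So $E$
grows at most polynomially, which proves the second bound. The third follows from
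$1/a=\int_0^\infty\ee^{-ha}\dd h$.
\end{proof}

\end{document}
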